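\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The three-exponent problem]{The three-exponent problem for maximal and Riesz potential operators with variable fractionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $L^{p(\cdot)}$-to-$L^{q(\cdot)}$ boundedness of the fractional maximal operator and the Riesz potential of variable order $\alpha(x)$ by explicit conditions of Muckenhoupt type. On sets of finite measure, the three exponents are arbitrary unrelated measurable functions, subject only to $\alpha_->0$. On $\R^n$ we also assume a gap between $p(\cdot)$ and $q(\cdot)$ at infinity.
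When the order is averaged over balls, as proposed by Gon\c{c}alves and Oikari, the answer depends on the dimension. The maximal operator is characterized by testing on convex sets for $\alpha_->0$ when $n\le2$, and for $\alpha_->1/3$ when $n=3,4$. The value $1/3$ is sharp in $\R^4$. The problem for the averaged Riesz potential encodes the norms of all positive matrices.
The proofs derive operator bounds from Zarankiewicz-type theorems in incidence geometry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For $1<p_-\le p_+<\infty$, the boundedness of the Hardy--Littlewood maximal function $M$ on $L^{p(\cdot)}$ is now well understood. Kopaliani \cite{Ko07} showed that the local problem is governed by the Muckenhoupt condition $1\in A_{p(\cdot)}$, that is,
\[
[1]_{A_{p(\cdot)}}:=\sup_B|B|^{-1}\|1_B\|_{p(\cdot)}\|1_B\|_{p'(\cdot)}<\infty.
\]
Global criteria are due to Diening \cite{Di05}, Lerner \cite{Le1,Le2} and Gon\c{c}alves--Oikari--Roberts \cite{GOR}.

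Fractional operators involve a second exponent $q(\cdot)$, and a third one when the order varies. Let $\Omega\subset\R^n$, $p(\cdot),q(\cdot):\Omega\to[1,\infty]$ and $\alpha(\cdot):\R^n\to[0,1]$ be measurable. Functions on $\Omega$ are extended by zero, and norms are taken over $\Omega$. The classical operators of variable order evaluate $\alpha(\cdot)$ pointwise:
\begin{equation}\label{eq:pw}
M^{\alpha(x)}f(x):=\sup_{B\ni x}|B|^{\alpha(x)-1}\int_B|f|,\qquad
I^{\alpha(x)}f(x):=\int\frac{f(y)\ud y}{|x-y|^{n(1-\alpha(x))}}.
\end{equation}
Gon\c{c}alves--Oikari \cite{GO} use the averages $\av{\alpha}_B$ instead. With $\psi(B):=|B|^{1-\av{\alpha}_B}$, their operators are
\begin{equation}\label{eq:av}
M^{\alpha(\cdot)}f(x):=\sup_{B\ni x}\frac1{\psi(B)}\int_B|f|,\qquad
I^{\alpha(\cdot)}f(x):=\int\frac{f(y)\ud y}{|x-y|^{n(1-\av{\alpha}_{B(x,|x-y|)})}}.
\end{equation}

Sufficient conditions under log-H\"older hypotheses go back to Samko \cite{Sam}, Diening \cite{Di04} and Capone--Cruz-Uribe--Fiorenza \cite{CCF}; see also the survey \cite{KS}. Necessary conditions for constant order were found by Cruz-Uribe--Roberts \cite{CR}. The closest result to ours is that of \cite{GO}. Assuming $1<p(\cdot)\le q(\cdot)<\infty$ and
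\begin{equation}\label{eq:GO}
1\in A_{1/\alpha(\cdot)},\qquad M\text{ is bounded on }L^{p(\cdot)},\qquad M\text{ is bounded on }L^{q'(\cdot)},
\end{equation}
it says that $M^{\alpha(\cdot)}$ is bounded exactly when
\[
[1]_{A^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}:=\sup_B\psi(B)^{-1}\|1_B\|_{q(\cdot)}\|1_B\|_{p'(\cdot)}<\infty.
\]
An additional packing condition gives the boundedness of $I^{\alpha(\cdot)}$. The hypotheses \eqref{eq:GO} are not necessary. A characterization without them is described in \cite{GO} as largely open for constant order and very difficult for variable order. This is the problem we consider.

\begin{remark}
Our criteria resemble those of the two-weight theory for constant exponents $p<q$, where Muckenhoupt conditions with tails suffice. See Gabidzashvili--Kokilashvili \cite{GK} and Sawyer \cite{Saw} for potentials, Wheeden \cite{Wh} for maximal operators, and \cite{GGK} for more general regular kernels. Versions of the assumption $p<q$ were used in function lattices by Berezhnoi \cite{Be} and Kopaliani \cite{Ko04}, and for variable exponents by Kokilashvili--Meskhi \cite{KM}. The kernels in \eqref{eq:pw} have no regularity in $x$, and $\psi$ need not be doubling or monotone.
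\end{remark}

\subsection{Main results}
Throughout, ``bounded'' means bounded from $L^{p(\cdot)}(\Omega)$ to $L^{q(\cdot)}(\Omega)$.

\begin{definition}\label{def:adm}
Let $0\le\kappa<1$. The triple $(p(\cdot),q(\cdot),\alpha(\cdot))$ is \emph{$\kappa$-admissible} if at least one of the following holds.
\begin{itemize}
\item[(A1)] $|\Omega|<\infty$ and $\alpha_->\kappa$.
\item[(A2)] $\alpha_->\kappa$, and outside a set $Z$ of finite measure we have $p(\cdot)\le p_\infty$ and $q(\cdot)\ge q_\infty$, where the constants $p_\infty,q_\infty\in[1,\infty]$ satisfy
\[
\tfrac1{p_\infty}-\tfrac1{q_\infty}>\kappa,\qquad \alpha_+<\min\bigl\{\tfrac1{p_\infty},1-\tfrac1{q_\infty}\bigr\}.
\]
\item[(A3)] $\frac1{p_+}-\frac1{q_-}>\kappa$.
\end{itemize}
\end{definition}

Case (A1) places no restriction on $p(\cdot)$ and $q(\cdot)$, which may also take the values $1$ and $\infty$. For $\kappa=0$, case (A2) contains the usual Sobolev setting on $\R^n$, in which $\alpha$ is constant, $1/q(\cdot)=1/p(\cdot)-\alpha$, and $p(\cdot)$ has a limit in $(1,1/\alpha)$ at infinity. Appendix \ref{app} shows that admissibility cannot be omitted.

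We begin with the operators \eqref{eq:pw}. Define
\begin{align*}
\mathsf A&:=\sup_{c,r}\bigl\|(r+|\cdot-c|)^{n(\alpha(\cdot)-1)}\bigr\|_{q(\cdot)}\|1_{B(c,r)}\|_{p'(\cdot)},\\
\mathsf B&:=\sup_{c,r,R,\beta}\Bigl\|1_{B(c,r)}\min\bigl\{r^{n(\alpha(\cdot)-\beta)},R^{n(\alpha(\cdot)-\beta)}\bigr\}\Bigr\|_{q(\cdot)}
\Bigl\|\frac{1_{B(c,R)\setminus B(c,r)}}{|\cdot-c|^{n(1-\beta)}}\Bigr\|_{p'(\cdot)},
\end{align*}
where $c\in\R^n$, $0<r<R<\infty$ and $0\le\beta\le1$.

\begin{theorem}\label{thm:pw}
Let $n\ge1$ and let the triple be $0$-admissible.
\begin{itemize}
\item $M^{\alpha(x)}$ is bounded if and only if $\mathsf A<\infty$.
\item $I^{\alpha(x)}$ is bounded if and only if $\mathsf A+\mathsf B<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For constant $\alpha\in(0,1)$ this solves the two-exponent problem on every set of finite measure: $M^\alpha$ is bounded if and only if
\[
\sup_B|B|^{\alpha-1}\|(M1_B)^{1-\alpha}\|_{q(\cdot)}\|1_B\|_{p'(\cdot)}<\infty.
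\]
The parameters $\beta$ and $R$ in $\mathsf B$ come from the variation of the order. When $x$ is much closer to $c$ than $y$ is, the kernel of $I^{\alpha(x)}$ is essentially the kernel of the Laplace transform in the variables $n(1-\alpha(x))$ and $\log|y-c|$.
\end{remark}

We turn to the operators \eqref{eq:av}. For a non-empty bounded open convex set $\Delta$, put
\[
U_\Delta(x):=\sup_{B\supset\Delta\cup\{x\}}\frac1{\psi(B)},\qquad
\mathsf C:=\sup_\Delta\|U_\Delta\|_{q(\cdot)}\|1_\Delta\|_{p'(\cdot)}.
\]
Taking $\Delta$ to be a ball shows that $\mathsf C\ge[1]_{A^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}$. Let
\[
\kappa_n:=\frac{\lceil n/2\rceil-1}{\lceil n/2\rceil+1},\qquad\text{so that}\quad\kappa_1=\kappa_2=0,\quad\kappa_3=\kappa_4=\tfrac13.
\]

\begin{theorem}\label{thm:convex}
Let the triple be $\kappa_n$-admissible. Then $M^{\alpha(\cdot)}$ is bounded if and only if $\mathsf C<\infty$.
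\end{theorem}

This uses none of the hypotheses \eqref{eq:GO}. If we keep only the first of them, the dimension plays no role and the potential is covered too. For $B=B(c,r)$, let $h_B(x):=1/\psi(B(x,r+|x-c|))$.

\begin{theorem}\label{thm:doubling}
Let the triple be $0$-admissible and let $1\in A_{1/\alpha(\cdot)}(\R^n)$.
\begin{itemize}
\item $M^{\alpha(\cdot)}$ is bounded if and only if $\sup_B\|h_B\|_{q(\cdot)}\|1_B\|_{p'(\cdot)}<\infty$.
\item $I^{\alpha(\cdot)}$ is bounded if and only if, in addition, $\sup_B\|1_B\|_{q(\cdot)}\|h_B\|_{p'(\cdot)}<\infty$.
\end{itemize}
\end{theorem}

Each of these criteria tests the operator against rank-one operators that lie below it. For a kernel $K\ge0$, the strongest condition of this kind is the finiteness of
\[
[K]:=\sup\bigl\{\|U\|_{q(\cdot)}\|V\|_{p'(\cdot)}:U,V\ge0,\ U(x)V(y)\le K(x,y)\text{ a.e.}\bigr\}.
\]
The last theorem explains the restrictions in Theorems \ref{thm:convex} and \ref{thm:doubling}.

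\begin{theorem}\label{thm:sharp}
Let $\Omega$ be the unit ball, $0<\alpha_0<1$ and $\tau>0$. Let $2<s<\infty$ satisfy $\alpha_0<1-2/s<2\alpha_0$. Each of the following can be achieved with $s'\le p(\cdot)\le2\le q(\cdot)\le s$ and a continuous $\alpha(\cdot)$ such that $|\alpha(\cdot)-\alpha_0|\le\tau$.
\begin{itemize}
\item[(i)] Given any sequence of finite matrices $A_k$ with positive entries, $I^{\alpha(\cdot)}$ is bounded if and only if $\sup_k\|A_k\|_{\ell^{s'}\to\ell^s}<\infty$.
\item[(ii)] $I^{\alpha(\cdot)}$ is unbounded, although its kernel $K$ satisfies $[K]<\infty$.
\item[(iii)] If $n\ge4$ and $s<3$: $M^{\alpha(\cdot)}$ is unbounded, although $\mathsf C<\infty$.
\end{itemize}
\end{theorem}

One can take $s<3$ whenever $\alpha_0<1/3$. Hence the threshold $\kappa_4=1/3$ cannot be lowered. By (i), a characterization of $I^{\alpha(\cdot)}$ for all $\alpha(\cdot)$ would have to estimate the norm of an arbitrary positive matrix, already for $n=1$. We do not determine the sharp threshold for $n=3$ or $n\ge5$, or the endpoint $\alpha_-=1/3$ in $\R^4$. On $\R^n$, the results of \cite{GO} also apply to some triples that are not admissible.

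The proofs do not use sparse domination. On a set of finite measure, Young's inequality handles the interaction of points $x,y$ for which $1/p(y)-1/q(x)$ stays below $\alpha_-$. For the other pairs, $p(y)$ is strictly smaller than $q(x)$. We show that in this range it is enough to find one large product set in each weighted level set of the kernel. This is a Zarankiewicz problem. It concerns points and half-planes for $I^{\alpha(x)}$, and points and balls for $M^{\alpha(\cdot)}$. The incidence bounds we need are due to Chan--Har-Peled \cite{CH}.

\subsection{Plan of the paper}
Section \ref{s:pre} collects notation and the quoted results. Section \ref{s:core} proves the lemmas on product sets and turns them into norm bounds. Theorems \ref{thm:pw}, \ref{thm:convex} and \ref{thm:doubling} are deduced in Section \ref{s:char}, and Theorem \ref{thm:sharp} is proved in Section \ref{s:sharp}. Appendix \ref{app} contains two examples concerning admissibility.

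\section{Preliminaries}\label{s:pre}

\subsection{Notation}
\begin{itemize}
\item Balls are open, all sets and functions are taken to be Borel, and $0\cdot\infty=0$.
\item $p_-(E)$ and $p_+(E)$ are the essential bounds of $p(\cdot)$ on $E$. We omit $E$ when it is the whole domain.
\item $(U\otimes V)(x,y):=U(x)V(y)$ and $T_Kf(x):=\int K(x,y)f(y)\ud y$.
\item Constants in $\lesssim$ and $\sim$ may depend on $n$ and on the subscripted data.
\end{itemize}

\subsection{Variable exponent Lebesgue spaces}
We use the modular and the norm
\[
\rho_{p(\cdot)}(f):=\int_{\{p<\infty\}}|f|^{p(\cdot)}+\|f\|_{L^\infty(\{p=\infty\})},\qquad
\|f\|_{p(\cdot)}:=\inf\{\lambda>0:\rho_{p(\cdot)}(f/\lambda)\le1\}.
\]
The norm has the Fatou property, and
\begin{equation}\label{eq:dual}
\|f\|_{p(\cdot)}\sim\sup\Bigl\{\int|f|g:\ g\ge0,\ \rho_{p'(\cdot)}(g)\le1\Bigr\}
\end{equation}
with absolute constants \cite[Chapter 2]{CF}. Consequently, for $U,V\ge0$,
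\begin{equation}\label{eq:nec}
Tf\ge U\int Vf\ \text{ for all }f\ge0\quad\Longrightarrow\quad\|U\|_{q(\cdot)}\|V\|_{p'(\cdot)}\lesssim\|T\|_{L^{p(\cdot)}\to L^{q(\cdot)}}.
\end{equation}
For every exponent on $\R^n$ and every ball, we also have
\begin{equation}\label{eq:ind}
\tfrac15|B|^{\av{1/p}_B}\le\|1_B\|_{L^{p(\cdot)}(\R^n)}\le5[1]_{A_{p(\cdot)}}|B|^{\av{1/p}_B};
\end{equation}
see \cite[Section 2]{GO} and \cite[Proposition 3.8]{CR}.

\begin{lemma}\label{lem:lower}
Let $|E|>0$, $p_+(E)<\infty$, $f>0$ on $E$, and $\int_Ef^{p(\cdot)}\le1$. Then
\[
\|f^{p(\cdot)-1}1_E\|_{p'(\cdot)}\ge\Bigl(\int_Ef^{p(\cdot)}\Bigr)^{1-1/p_+(E)}.
\]
\end{lemma}
\begin{proof}
Suppose that $\rho_{p'(\cdot)}(f^{p(\cdot)-1}1_E/\lambda)\le1$. We show that $\lambda$ is at least the right-hand side, and we may assume that $\lambda<1$. Since $f^{p(\cdot)-1}=1$ where $p'(\cdot)=\infty$, we have $p(\cdot)>1$ a.e.\ on $E$. Therefore
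$1\ge\int_Ef^{p(\cdot)}\lambda^{-p'(\cdot)}\ge\lambda^{-(p_+(E))'}\int_Ef^{p(\cdot)}$.
\end{proof}

\subsection{Two geometric results}
There are $3^n$ dyadic lattices such that every ball of radius $r$ lies in a cube of diameter $\lesssim r$ from one of them \cite{LN}. The second result is the main external ingredient.

\begin{theorem}[Chan--Har-Peled {\cite[Section 3]{CH}}]\label{thm:CH}
Let $d\ge2$ and $m=\lfloor d/2\rfloor$. Take $N_1$ points and $N_2$ half-spaces in $\R^d$, and suppose that no $k$ of the half-spaces have $k$ of the points in common. Then the number of pairs in which the point belongs to the half-space is
\[
\lesssim_dk^{\frac2{m+1}}(N_1N_2)^{\frac m{m+1}}+k(N_1+N_2).
\]
\end{theorem}

\section{From product sets to norm bounds}\label{s:core}

\subsection{Dense blocks}
In this section $\omega$ and $\sigma$ are absolutely continuous measures on $\R^n$ of total mass at most one. A \emph{block} is a triple $(G,F,E)$ with $G\subset F\times E$. Its \emph{weight} is $w=\omega(F)+\sigma(E)$, and it is \emph{$\eps$-dense} if
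\[
(\omega\times\sigma)(G)\ge\eps w>0.
\]
In that case $\eps\le1/2$ and
\begin{equation}\label{eq:sides}
\min\{\omega(F),\sigma(E)\}\ge\eps.
\end{equation}
We write $a\gtrapprox b$ if $a\gtrsim b\log^{-C}(2/\eps)$ with $C=C(n)$. A block is \emph{dense} if it is $\eps'$-dense for some $\eps'\gtrapprox\eps$. Since then $\log(2/\eps')\lesssim\log(2/\eps)$, the next two lemmas can be applied a fixed number of times in succession.

Both lemmas rest on the following pigeonhole principle. Suppose that countably many blocks $(G_i,F_i,E_i)$ with weights $w_i$ satisfy
\begin{equation}\label{eq:pigeon}
\sum_i(\omega\times\sigma)(G_i)\ge\frac{\eps w}2,\qquad\sum_iw_i\lesssim w\log\frac2\eps.
\end{equation}
Then one of them is dense. The lemmas are versions for measures of two tools from computational geometry: range trees, see \cite[Section 2]{CH}, and semi-separated pair decompositions, see \cite{AH}.

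\begin{lemma}\label{lem:order}
Let $(G,F,E)$ be $\eps$-dense, and let $\phi:F\to\R$ and $\chi:E\to\R$ satisfy $\phi(x)<\chi(y)$ on $G$. Then there are $F'\subset F$ and $E'\subset E$ such that $\phi(x)<\chi(y)$ on all of $F'\times E'$, and the block $(G\cap(F'\times E'),F',E')$ is dense.
\end{lemma}
\begin{proof}
Let $H(t):=\sigma(\{y\in E:\chi(y)\le t\})$. For fixed $x$, the points $y\in E$ with $\chi(y)>\phi(x)$ and $H(\chi(y))-H(\phi(x))\le\eps/2$ have $\sigma$-measure at most $\eps/2$. Hence $H(\chi(y))-H(\phi(x))>\eps/2$ on a subset of $G$ of measure at least $\eps w/2$.

For a pair in this subset, let $J$ be the smallest dyadic subinterval of $[0,2)$ that contains both values. Then $|J|>\eps/2$, and the pair lies in $F_J\times E_J$, where
\[
F_J:=\{x\in F:H(\phi(x))\in J_{\rm left}\},\qquad E_J:=\{y\in E:H(\chi(y))\in J_{\rm right}\}.
\]
As $H$ is non-decreasing, $\phi(x)<\chi(y)$ on $F_J\times E_J$. For intervals of a fixed length, the sets $F_J$ are disjoint, and so are the sets $E_J$. There are $\lesssim\log(2/\eps)$ lengths, so \eqref{eq:pigeon} holds.
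\end{proof}

\begin{lemma}\label{lem:centre}
Let $(G,F,E)$ be $\eps$-dense, and let $\varrho:G\to(0,\infty)$ satisfy $\varrho(x,y)\ge|x-y|$. Then there are $c\in\R^n$ and a dense block $(G',F',E')$ with $G'\subset G$ such that
\[
|x-c|+|y-c|<C_n\varrho(x,y),\qquad(x,y)\in G'.
\]
\end{lemma}
\begin{proof}
Put $\mu:=\omega|_F+\sigma|_E$, which has mass $w\le2$. For one of the $3^n$ lattices $\mathcal D$ and an integer $j\ge-1$, let
\[
\mathcal D_j:=\{Q\in\mathcal D:2^{-j-1}<\mu(Q)\le2^{-j}\}.
\]
No cube of $\mathcal D_j$ contains two disjoint cubes of $\mathcal D_j$. Thus intersection is an equivalence relation on $\mathcal D_j$, and its classes are chains under inclusion. The unions $S$ of these chains are disjoint and satisfy $\mu(S)\le2^{-j}$. By compactness, the closures of the cubes in a chain share a point $c_S$. To each chain we associate the block $(G_S,F\cap S,E\cap S)$, where
\[
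G_S:=\{(x,y)\in G\cap(S\times S):|x-c_S|+|y-c_S|<C_n\varrho(x,y)\}.
\]

If $C_n$ is large enough, then for each $(x,y)\in G$ some lattice has a cube $Q\ni x,y$ with $2\operatorname{diam}Q<C_n\varrho(x,y)$. Hence the sets $G_S$ cover $G$ apart from a null set, which comes from the cubes with $\mu(Q)=0$. For fixed $\mathcal D$ and $j$, the weights of the blocks add up to at most $w$, and
\[
\sum_S(\omega\times\sigma)(G_S)\le\sum_S\mu(S)^2\le2^{-j}w.
\]
Choose $j_0\lesssim\log(2/\eps)$ with $3^n2^{-j_0}\le\eps/2$. The blocks with $j\le j_0$ satisfy \eqref{eq:pigeon}.
\end{proof}

\begin{lemma}\label{lem:half}
Let $d\ge2$, $m=\lfloor d/2\rfloor$, and let $(G,F,E)$ be $\eps$-dense. Let $\pi:E\to\R^d$ have countable range, and let $\ell_x$ be non-constant affine functions on $\R^d$ depending measurably on $x\in F$. Suppose that
\[
G\subset\Gamma:=\{(x,y)\in F\times E:\ell_x(\pi(y))<0\}.
\]
Then $\Gamma$ contains a set $F'\times E'$ with $\min\{\omega(F'),\sigma(E')\}\gtrsim_d\eps^{(m+1)/2}$.
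\end{lemma}
\begin{proof}
After shrinking $E$ and halving $\eps$, we may assume that $\pi$ takes finitely many values $\pi_j$, on sets $E_j$. Partition $F$ into finitely many sets $F_i$ on which $\{j:\ell_x(\pi_j)<0\}$ is constant. Consider the sets $F'\times E'\subset\Gamma$ whose sides are unions of these pieces, and let $\xi$ be the largest value of $\min\{\omega(F'),\sigma(E')\}$.

For large $N$, take $\lfloor N\sigma(E_j)\rfloor$ copies of $\pi_j$, and $\lfloor N\omega(F_i)\rfloor$ copies of one half-space $\{\ell_x<0\}$ with $x\in F_i$. Move the half-spaces slightly inwards. A smaller perturbation then makes all copies distinct and in general position, without changing any incidence. Theorem \ref{thm:CH} applies with $k=\lfloor N\xi\rfloor+2$. Dividing by $N^2$ and letting $N\to\infty$, we obtain
\[
\eps w\le(\omega\times\sigma)(\Gamma)\lesssim_d\xi^{\frac2{m+1}}w^{\frac{2m}{m+1}}+\xi w\lesssim\xi^{\frac2{m+1}}w,
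\]
because $\xi\le1$ and $w\le2$.
\end{proof}

\subsection{A transference principle}
Let $\T$ be a family of pairs $(U,V)$ of non-negative functions, and put $[\T]:=\sup_{\T}\|U\|_{q(\cdot)}\|V\|_{p'(\cdot)}$.

\begin{definition}\label{def:control}
Let $\theta\ge1$. A kernel $K:\R^n\times\R^n\to[0,\infty)$ is \emph{$\theta$-controlled} by $\T$, with constant $c_0\in(0,1]$, if the following holds for all $\omega,\sigma$ as above and all $u,v:\R^n\to(0,\infty)$. Whenever
\begin{equation}\label{eq:level}
G:=\{K>u\otimes v\}\quad\text{satisfies}\quad(\omega\times\sigma)(G)\ge2\eps>0,
\end{equation}
there are sets $F,E$ and a pair $(U,V)\in\T$ such that
\[
\min\{\omega(F),\sigma(E)\}\ge c_0\eps^\theta,\qquad c_0\,u\otimes v\le U\otimes V\ \text{ on }F\times E.
\]
\end{definition}

This property does not involve $p(\cdot)$ or $q(\cdot)$. Note that \eqref{eq:level} makes $(G,\R^n,\R^n)$ an $\eps$-dense block.

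\begin{proposition}\label{prop:transfer}
Let $K$ be $\theta$-controlled by $\T$. Let $X,Y\subset\Omega$ and $0<\gamma<1/\theta$ satisfy
\[
1-\frac1{p_+(Y)}+\frac1{q_-(X)}\le\gamma.
\]
Then $\|T_K\|_{L^{p(\cdot)}(Y)\to L^{q(\cdot)}(X)}\lesssim_{c_0,\theta,\gamma}[\T]$.
\end{proposition}
\begin{proof}
Since $\gamma<1$, the exponent $p(\cdot)$ is bounded on $Y$ and $q'(\cdot)$ is bounded on $X$. Let $f,g\ge0$ be supported in $Y$ and $X$, with $\int f^{p(\cdot)}\le1$ and $\int g^{q'(\cdot)}\le1$. We change the densities by setting
\[
\mathrm d\sigma:=f^{p(y)}\ud y,\qquad\mathrm d\omega:=g^{q'(x)}\ud x,\qquad v:=f^{p(\cdot)-1},\qquad u:=g^{q'(\cdot)-1}.
\]
Here we take $v=1$ where $f=0$, and $u=1$ where $g=0$. Then
\[
\int g\,T_Kf=\iint\frac K{u\otimes v}\ud\omega\ud\sigma=\int_0^\infty2\eps(t)\ud t,
\]
where $2\eps(t):=(\omega\times\sigma)(\{K>tu\otimes v\})\le1$.

If $\eps(t)>0$, apply Definition \ref{def:control} to $tu$ and $v$. We may assume that $F\subset\{g>0\}$ and $E\subset\{f>0\}$. Taking norms first in $x$ and then in $y$, and using Lemma \ref{lem:lower}, we get
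\begin{align*}
[\T]\ge c_0t\|u1_F\|_{q(\cdot)}\|v1_E\|_{p'(\cdot)}&\ge c_0t\,\omega(F)^{1/q_-(X)}\sigma(E)^{1-1/p_+(Y)}\\
&\ge c_0^2t\,\eps(t)^{\theta\gamma}.
\end{align*}
Thus $\eps(t)\le\min\{1,([\T]/(c_0^2t))^{1/(\theta\gamma)}\}$. Since $\theta\gamma<1$, integration gives $\int g\,T_Kf\le2c_0^{-2}(1-\theta\gamma)^{-1}[\T]$. Now use \eqref{eq:dual}.
\end{proof}

The kernels considered below all satisfy
\begin{equation}\label{eq:size}
\begin{gathered}
K(x,y)\lesssim k_0(x-y)+k_\infty(x-y),\\
k_0(z):=|z|^{n(\alpha_--1)}1_{\{|z|<1\}},\qquad k_\infty(z):=(1+|z|)^{n(\alpha_+-1)}.
\end{gathered}
\end{equation}
Indeed, each of their non-zero values is comparable to $r^{n(a-1)}$ for some $r\gtrsim|x-y|$ and $a\in[\alpha_-,\alpha_+]$.

\begin{proposition}\label{prop:adm}
Let the triple be $\kappa$-admissible. Suppose that $K$ satisfies \eqref{eq:size} and is $\theta$-controlled by $\T$ for every $\theta>1/(1-\kappa)$. Then
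\[
\|T_K\|_{L^{p(\cdot)}(\Omega)\to L^{q(\cdot)}(\Omega)}\le C(1+[\T]).
\]
The constant $C$ depends only on $n$, the control constants, and the numerical data in Definition \ref{def:adm}.
\end{proposition}
\begin{proof}
Case (A3) follows from Proposition \ref{prop:transfer}. In case (A1) put $Z:=\Omega$. In case (A2), Proposition \ref{prop:transfer} handles $X=Y=\Omega\setminus Z$.

Let $\delta:=(\alpha_--\kappa)/4$. Partition both $Z$ and $\Omega\setminus Z$ into $\lesssim\delta^{-2}$ pieces on which $1/p(\cdot)$ and $1/q(\cdot)$ oscillate by at most $\delta$. It remains to bound $T_K:L^{p(\cdot)}(Y)\to L^{q(\cdot)}(X)$ for pieces $X,Y$ of which at least one lies in $Z$. If $1/p_+(Y)-1/q_-(X)\ge\kappa+\delta$, then Proposition \ref{prop:transfer} applies again.

Otherwise $1/p_-(Y)-1/q_+(X)<\alpha_--\delta$. We can then choose $a,b\in(0,1]$ with
\[
1/p(\cdot)\le a\text{ on }Y,\qquad1/q'(\cdot)\le b\text{ on }X,\qquad a+b=1+\alpha_--\delta.
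\]
Let $f,g\ge0$ be supported in $Y,X$, with $\rho_{p(\cdot)}(f)\le1$ and $\rho_{q'(\cdot)}(g)\le1$. Write $f=f_1+f_2$ with $f_1:=f1_{\{f>1\}}$, and split $g$ in the same way. The norms $\|f_1\|_1$, $\|f_1\|_{1/a}$, $\|g_1\|_1$ and $\|g_1\|_{1/b}$ are at most one. With $1/r=1-\alpha_-+\delta$, Young's inequality gives
\[
\int g_1\,(k_0*f_1)\le\|k_0\|_r<\infty.
\]
The other three terms of $\int g\,(k_0*f)$ add up to at most $(2+|Z|)\|k_0\|_1$, because $f_2,g_2\le1$ and one of them is supported in $Z$.

For the term with $k_\infty$, suppose that $X\subset Z$, so that $\|g\|_1\le1+|Z|$. We have $k_\infty*(f_1+f_21_Z)\le1+|Z|$. The remaining function $f_21_{\Omega\setminus Z}$ occurs only in case (A2). Its $L^{p_\infty}$ norm is at most one, and $k_\infty\in L^{p_\infty'}$ because $\alpha_+<1/p_\infty$. Hence $k_\infty*f$ is uniformly bounded. The case $Y\subset Z$ is symmetric and uses $k_\infty\in L^{q_\infty}$.
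\end{proof}

\section{Proofs of the characterizations}\label{s:char}

\subsection{Regular dependence on the radius}
We prove Theorems \ref{thm:pw} and \ref{thm:doubling} together. Put
\[
\Phi(x,r):=r^{n(\alpha(x)-1)}\qquad\text{and}\qquad\Phi(x,r):=\frac1{\psi(B(x,r))},
\]
respectively. In the second case constants may depend on $[1]_{A_{1/\alpha(\cdot)}}$. There, \eqref{eq:ind} shows that $\psi(B)$ and $|B|/\psi(B)$ are comparable to the norms of $1_B$ with exponents $1/(1-\alpha(\cdot))$ and $1/\alpha(\cdot)$. Therefore
\begin{equation}\label{eq:psi}
\psi(B)\lesssim\psi(B')\lesssim\frac{|B'|}{|B|}\psi(B),\qquad B\subset B'.
\end{equation}
In both cases we thus have
\begin{equation}\label{eq:D}
\Phi(x,r)\lesssim_L\Phi(x,t)\qquad\text{whenever }0<t\le Lr.
\end{equation}
Moreover, the kernel of the potential is comparable to $\Phi(x,|x-y|)$, and the maximal operator is pointwise comparable to
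\[
M_\Phi f(x):=\sup_{r>0}\Phi(x,r)\int_{B(x,r)}|f|.
\]
Let $\T_\Phi$ consist of the pairs $\bigl(\Phi(\cdot,r+|\cdot-c|),1_{B(c,r)}\bigr)$. Then $[\T_\Phi]$ is the quantity in the first assertion of each theorem.

\begin{lemma}\label{lem:tail}
Let $(G,F,E)$ be $\eps$-dense, $c\in\R^n$, and let $u,v,\varrho$ be positive functions. Suppose that on $G$
\[
|x-c|+|y-c|<L\varrho(x),\qquad u(x)v(y)<L\Phi(x,\varrho(x)).
\]
Then there are $(U,V)\in\T_\Phi$ and sets $F',E'$ with $\omega(F'),\sigma(E')\gtrapprox\eps$ such that $u\otimes v\lesssim_LU\otimes V$ on $F'\times E'$.
\end{lemma}
\begin{proof}
Remove from $F$ the points with $|x-c|\ge L\varrho(x)$; this does not affect $G$. Apply Lemma \ref{lem:order} to the two inequalities
\[
-L\varrho(x)<-|y-c|,\qquad\frac{u(x)}{L\Phi(x,\varrho(x))}<\frac1{v(y)}
\]
in turn. By \eqref{eq:sides}, both hold on a set $F'\times E'$ with $\omega(F'),\sigma(E')\gtrapprox\eps$. Let $r:=L\inf_{F'}\varrho$. Then $|y-c|\le r$ on $E'$. Since $\sigma$ is absolutely continuous, $r>0$, and we may assume that $E'\subset B(c,r)$. On $F'$ we have $r+|x-c|\le2L\varrho(x)$, so \eqref{eq:D} gives $\Phi(x,\varrho(x))\lesssim_L\Phi(x,r+|x-c|)$.
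\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pw} and \ref{thm:doubling}: the maximal operators]
Necessity follows from \eqref{eq:nec}, since $B(c,r)\subset B(x,r+|x-c|)$.

For sufficiency, \eqref{eq:D} allows us to restrict the radii to powers of two, and the Fatou property allows us to use finitely many of them. It is therefore enough to bound $T_K$ for
\[
K(x,y)=\Phi(x,\varrho(x))1_{\{|x-y|<\varrho(x)\}},
\]
uniformly in the positive function $\varrho$. Let $G$ be as in \eqref{eq:level}. Apply Lemma \ref{lem:centre} with $\varrho(x,y)=\varrho(x)$, and then Lemma \ref{lem:tail}. This shows that $K$ is $\theta$-controlled by $\T_\Phi$ for every $\theta>1$, with constants independent of $\varrho$. Proposition \ref{prop:adm} completes the proof.
\end{proof}

\subsection{The Riesz potentials}
Let $\T_{\mathsf B}$ consist of the pairs in the definition of $\mathsf B$. The next lemma shows that this family captures the rank-one minorants of the Laplace kernel.

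\begin{lemma}\label{lem:laplace}
Let $F\subset B(c,r_0)$ and $E\subset\R^n\setminus B(c,r_0)$ satisfy $\omega(F),\sigma(E)>0$. Let $u,v$ be positive and suppose that
\[
u(x)v(y)\le|y-c|^{n(\alpha(x)-1)},\qquad(x,y)\in F\times E.
\]
Then there are $(U,V)\in\T_{\mathsf B}$, $F'\subset F$ and $E'\subset E$ such that $\omega(F')\ge\omega(F)/2$, $\sigma(E')\ge\sigma(E)/2$, and $u\otimes v\le2U\otimes V$ on $F'\times E'$.
\end{lemma}
\begin{proof}
Let $\beta\in[0,1]$ be a median of $\alpha(\cdot)$ on $(F,\omega)$. Both $F_-:=F\cap\{\alpha\le\beta\}$ and $F_+:=F\cap\{\alpha\ge\beta\}$ have measure at least $\omega(F)/2$. With $\tilde v(y):=v(y)|y-c|^{n(1-\beta)}$, the hypothesis reads
\[
u(x)\tilde v(y)\le|y-c|^{n(\alpha(x)-\beta)}.
\]
Using a fixed $x\in F_+$ when $|y-c|\le1$, and a fixed $x\in F_-$ otherwise, we see that $\tilde v$ is bounded on $E$. Choose $y_0\in E$ with $\tilde v\le2\tilde v(y_0)$ on $E$, and put $t:=|y_0-c|\ge r_0$. Then
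\begin{equation}\label{eq:tangent}
u(x)v(y)\le2t^{n(\alpha(x)-\beta)}|y-c|^{n(\beta-1)},\qquad(x,y)\in F\times E.
\end{equation}

If $\sigma(E\cap B(c,t))\ge\sigma(E)/2$, take $(r,R):=(r_0,t)$ and $F':=F_-$. Otherwise take $r:=t$, $F':=F_+$, and $R$ so large that $B(c,R)\setminus B(c,t)$ contains half of the mass of $E$. In both cases let $E':=E\cap B(c,R)\setminus B(c,r)$. We have $F'\subset B(c,r)$ and
\[
t^{n(\alpha(x)-\beta)}=\min\{r^{n(\alpha(x)-\beta)},R^{n(\alpha(x)-\beta)}\},\qquad x\in F',
\]
so \eqref{eq:tangent} is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pw} and \ref{thm:doubling}: the potentials]
Let $K(x,y):=\Phi(x,|x-y|)$ for $x\ne y$, and $K(x,x):=0$. In the averaged case, \eqref{eq:psi} gives $K(x,y)\sim K(y,x)$. There we write $\T_\Phi^*$ for the family $\T_\Phi$ with the two functions interchanged.

\emph{Necessity.} If $y\in B(c,r)$, then $|x-y|\le r+|x-c|$. By \eqref{eq:D}, every pair in $\T_\Phi$ satisfies $U\otimes V\lesssim K$ off the diagonal. In the averaged case the same holds for $\T_\Phi^*$. In the pointwise case, let $x\in B(c,r)$ and $t=|y-c|\in[r,R)$. Then $|x-y|\le2t$, and hence
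\[
K(x,y)\gtrsim t^{n(\alpha(x)-\beta)}t^{n(\beta-1)}\ge\min\{r^{n(\alpha(x)-\beta)},R^{n(\alpha(x)-\beta)}\}\,t^{n(\beta-1)}.
\]
All the conditions now follow from \eqref{eq:nec}.

\emph{Sufficiency.} By Proposition \ref{prop:adm}, it is enough to show that $K$ is $\theta$-controlled for every $\theta>1$. The controlling family is $\T_\Phi\cup\T_{\mathsf B}$ in the pointwise case and $\T_\Phi\cup\T_\Phi^*$ in the averaged case.

Let $G$ be as in \eqref{eq:level}. Lemma \ref{lem:centre} with $\varrho=|x-y|$ gives a point $c$ and a dense block on which $|x-c|+|y-c|<C_n|x-y|$. By \eqref{eq:D}, on this block
\begin{equation}\label{eq:max}
u(x)v(y)<L\,\Phi\bigl(x,\max\{|x-c|,|y-c|\}\bigr)
\end{equation}
with $L\lesssim1$. We remove the point $c$ from both sides of the block. After halving the density, one of two alternatives holds for all pairs in the block.

If $|y-c|\le|x-c|$, we conclude by Lemma \ref{lem:tail} with $\varrho(x)=|x-c|$.

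Suppose that $|x-c|<|y-c|$. In the averaged case we use $K(x,y)\sim K(y,x)$ and apply Lemma \ref{lem:tail} with the variables interchanged. In the pointwise case, Lemma \ref{lem:order} gives a dense block $(G_1,F_1,E_1)$ with $|x-c|<|y-c|$ on $F_1\times E_1$. Put $r_0:=\sup_{F_1}|x-c|\in(0,\infty)$. After removing a sphere from $F_1$, we have $F_1\subset B(c,r_0)$ and $E_1\cap B(c,r_0)=\emptyset$. Define
\begin{align*}
\pi(y)&:=\bigl(\lfloor\log|y-c|\rfloor,\lfloor\log v(y)\rfloor\bigr),\\
\ell_x(z_1,z_2)&:=n(1-\alpha(x))z_1+z_2+\log(u(x)/L).
\end{align*}
By \eqref{eq:max}, $\ell_x(\pi(y))<0$ on $G_1$. Lemma \ref{lem:half} with $d=2$ gives $F_2\subset F_1$ and $E_2\subset E_1$, with $\omega(F_2),\sigma(E_2)\gtrapprox\eps$, such that this inequality holds on $F_2\times E_2$. There,
\[
u(x)v(y)\le e^{n+1}L|y-c|^{n(\alpha(x)-1)}.
\]
Lemma \ref{lem:laplace}, applied to $u/(e^{n+1}L)$ and $v$, finishes the proof.
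\end{proof}

\subsection{Averaged fractionality without regularity}
Without \eqref{eq:psi}, balls can no longer be enlarged or replaced by cubes. We work with their incidences directly.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Since $M^{\alpha(\cdot)}f\ge U_\Delta\int_\Delta f$ for $f\ge0$, necessity follows from \eqref{eq:nec}.

The quantity $\psi(B)^{-1}\int_B|f|$ is continuous in the centre and radius of $B$. Thus countably many balls determine $M^{\alpha(\cdot)}f$, and by the Fatou property we may use a finite family. Let $F$ be its union. It is enough to bound $T_K$ uniformly for
\[
K(x,y)=1_F(x)\psi(B_x)^{-1}1_{B_x}(y),
\]
where $B_x=B(c_x,r_x)\ni x$ is a measurable selection from the family.

Let $G$ be as in \eqref{eq:level}. By Lemma \ref{lem:order}, we can pass from $(G,F,\R^n)$ to a dense block $(G_1,F_1,E_1)$ with
\[
u(x)\psi(B_x)<1/v(y),\qquad(x,y)\in F_1\times E_1.
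\]
The balls generate a finite partition of $\R^n$. Choose a point in each cell, and let $\bar y$ be the point chosen in the cell of $y$. Put
\[
\pi(y):=(\bar y,|\bar y|^2),\qquad\ell_x(z,z_{n+1}):=z_{n+1}-2c_x\cdot z+|c_x|^2-r_x^2.
\]
Then $y\in B_x$ if and only if $\ell_x(\pi(y))<0$. We apply Lemma \ref{lem:half} with $d=n+1$, for which $(m+1)/2=1/(1-\kappa_n)$. It gives $F_2\subset F_1$ and $E_2\subset E_1$ with
\[
\omega(F_2),\sigma(E_2)\gtrapprox\eps^{1/(1-\kappa_n)},\qquad E_2\subset\Delta:=\bigcap_{x\in F_2}B_x.
\]
The set $\Delta$ is a non-empty intersection of finitely many balls, and $\psi(B_x)^{-1}\le U_\Delta(x)$ for $x\in F_2$. Thus $u\otimes v\le U_\Delta\otimes1_\Delta$ on $F_2\times E_2$. So $K$ is $\theta$-controlled by the pairs $(U_\Delta,1_\Delta)$ for every $\theta>1/(1-\kappa_n)$, with constants depending only on $n$ and $\theta$. Proposition \ref{prop:adm} applies.
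\end{proof}

\section{Sharpness}\label{s:sharp}
We prove Theorem \ref{thm:sharp} by placing finite models at very small scales. At scale $\delta$, a perturbation of the order $\alpha_0$ by $-b/(n\log(1/\delta))$ produces, after rescaling, approximately the coefficients
\[
\lambda_b(B):=|B|^{\alpha_0-1}e^{\av{b}_B}.
\]
We first show that these coefficients can be prescribed quite freely.

\subsection{Finite models}

\begin{lemma}\label{lem:modelI}
Let $A=(A_{ij})$ be a finite matrix with positive entries. There are $b\in C_c(\R^n)$ and balls $X_i,Y_j$ with disjoint closures such that
\[
\tfrac12A_{ij}\le\lambda_b(B(x,|x-y|))\le2A_{ij},\qquad x\in X_i,\ y\in Y_j.
\]
\end{lemma}
\begin{proof}
Choose points $x_i,y_j$ on a line so that all the points $x_i$, $y_j$, $2x_i-y_j$ are distinct. Let $B_{ij}:=B(x_i,|x_i-y_j|)$. The point $2x_i-y_j$ lies on $\partial B_{ij}$ and on none of the other spheres. Hence the functions $1_{B_{ij}}$ are linearly independent in $L^1$, and some $b\in C_c$ satisfies $\lambda_b(B_{ij})=A_{ij}$ for all $i,j$. By continuity, small balls around the points will do.
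\end{proof}

\begin{lemma}\label{lem:modelM}
Let $n\ge2$ and $\eta>0$. Let $B_1,\dots,B_N$ be balls and let $x_i,y_j$ be finitely many distinct points. Suppose that no $y_j$ lies on any $\partial B_i$, and that
\begin{equation}\label{eq:shell}
x_i\in B_i,\qquad x_i\notin\overline{B_l}\quad\text{for }l>i.
\end{equation}
Put $A^0_{ij}:=1_{B_i}(y_j)$. Then there are $b\in C_c(\R^n)$, numbers $\lambda_i>0$, and balls $X_i,Y_j$ with disjoint closures, with the following properties.
\begin{itemize}
\item Every ball $B$ that meets $X_i$ and $Y_j$ satisfies $\lambda_b(B)\le\lambda_i(A^0_{ij}+\eta)$.
\item For each $i$, some ball $B_i^*$ with $\lambda_b(B_i^*)\ge\lambda_i/2$ contains $X_i$ and every $Y_j$ with $A^0_{ij}=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $B_l=B(c_l,r_l)$. These balls are distinct by \eqref{eq:shell}. Fix $r_0>0$ smaller than all $r_l$ and all $|x_i-y_j|/4$. Let $\mathcal B$ be the set of balls of radius at least $r_0$, topologized by centre and radius. Choose balls $X_i,Y_j$ centred at $x_i,y_j$, with radii less than $r_0$ and disjoint closures, and disjoint open neighbourhoods $\mathcal U_l\subset\mathcal B$ of $B_l$. We take them so small that every $B\in\mathcal U_l$
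\begin{itemize}
\item contains $X_l$ and misses $X_i$ for $i<l$;
\item contains $Y_j$ if $A^0_{lj}=1$, and misses it otherwise;
\item satisfies $l|B_l|/|B|\le l+1/8$.
\end{itemize}
Any ball that meets some $X_i$ and some $Y_j$ belongs to $\mathcal B$.

For small $h>0$, define a double layer on $\partial B_l$ by
\[
g_l(c_l+t\zeta):=\frac{\operatorname{sgn}(r_l-t)}{|\mathbb S^{n-1}|\,h\,t^{n-1}}1_{\{|t-r_l|<h\}},\qquad t>0,\ \zeta\in\mathbb S^{n-1}.
\]
Then $\int_{B_l}g_l=1$. A radial segment of the layer contributes nothing to $\int_Bg_l$ unless it meets $\partial B$. Hence $|\int_Bg_l|$ is at most the normalized surface measure of
\[
\{z\in\partial B_l:\operatorname{dist}(z,\partial B)\le h\},
\]
and in particular at most one.

We claim that $\av{g_l}_B\to0$ as $h\to0$, uniformly in $B\in\mathcal B\setminus\mathcal U_l$. Otherwise there is a sequence of such balls, with $h\to0$, along which $|\av{g_l}_B|$ is bounded below. Their radii are bounded, because $|\av{g_l}_B|\le1/|B|$. They meet the layer, so a subsequence converges to a ball $B\ne B_l$. Since $\partial B\cap\partial B_l$ has surface measure zero, the preceding bound gives a contradiction.

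Take $h$ small, and let $b_0\in C_c$ be sufficiently close in $L^1$ to $\sum_ll|B_l|g_l$. Then
\[
\av{b_0}_{B_l}\ge l-\tfrac13,\qquad\av{b_0}_B\le l+\tfrac13\ \text{ on }\mathcal U_l,\qquad\av{b_0}_B\le\tfrac13\ \text{ on }\mathcal B\setminus\bigcup_l\mathcal U_l.
\]
Put $b:=\Lambda b_0$ with $\Lambda>0$, and
\[
\lambda_i:=\sup_{\mathcal U_i}\lambda_b\ge|B_i|^{\alpha_0-1}e^{\Lambda(i-1/3)}.
\]
Choose $B_i^*\in\mathcal U_i$ attaining at least half of this supremum. This gives the second property.

Let $B$ meet $X_i$ and $Y_j$. If $B\in\mathcal U_i$, then $A_{ij}^0=1$ and $\lambda_b(B)\le\lambda_i$. Otherwise $B$ lies in no $\mathcal U_l$ with $l\ge i$, so $\lambda_b(B)\lesssim r_0^{n(\alpha_0-1)}e^{\Lambda(i-2/3)}$. For large $\Lambda$ we get $\lambda_b(B)\le\eta\lambda_i$.
\end{proof}

\subsection{Two families of matrices}
For a non-negative matrix $A$, write $\|A\|:=\|A\|_{\ell^{s'}\to\ell^s}$. Let $[A]$ be the supremum of $\|u\|_s\|v\|_s$ over non-negative vectors with $u_iv_j\le A_{ij}$.

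Suppose that $A^0$ has entries in $\{0,1\}$, at most $N$ rows and at most $N$ columns, and that each of its all-ones submatrices has at most $D\ge1$ entries. Adding $N^{-2}$ to every entry, we have
\begin{equation}\label{eq:matrix}
[A^0+N^{-2}]\lesssim D^{1/s}.
\end{equation}
To see this, rescale so that $\max u=\max v\le\sqrt2$. The sets $I=\{u_i>1/N\}$ and $J=\{v_j>1/N\}$ are both empty or both non-empty, and $A^0=1$ on $I\times J$. Now use $\|u\|_s\le\sqrt2|I|^{1/s}+1$ and the same bound for $v$.

The first family has $N=2^k$, rows and columns indexed by $\mathbb F_2^k$, and $A^0_{ij}=1$ when $i\cdot j=0$. Each row contains at least $N/2$ ones. The rows and columns of an all-ones submatrix span orthogonal subspaces, so we can take $D=N$. Testing on the constant vector gives
\begin{equation}\label{eq:hadamard}
\|A^0\|\ge\tfrac12N^{2/s},\qquad[A^0+N^{-2}]\lesssim N^{1/s}.
\end{equation}

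The second family is a discretized Radon transform in the plane, and the critical value $s=3$ corresponds to its $L^{3/2}$-to-$L^3$ bound. The quadratic lifting of lines to half-spaces in $\R^5$ is known from range searching; see Erickson \cite{Er} and \cite{CH}. We use that its image lies on a four-dimensional sphere.

\begin{lemma}\label{lem:radon}
Let $n\ge4$ and $k\ge1$. There is a configuration as in Lemma \ref{lem:modelM} such that
\[
\|A^0\|\ge\tfrac12k^{4/s-1},\qquad[A^0+(2k^2)^{-2}]\lesssim k^{1/s}.
\]
\end{lemma}
\begin{proof}
Index the rows by $a\in\{1,\dots,k\}^2$ and the columns by $y\in\{1,\dots,k\}\times\{1,\dots,2k\}$. Put
\[
L_a(y):=y_2-a_2-a_1y_1/k,
\]
and let $A^0_{ay}=1$ exactly when $|L_a(y)|\le1$. Each row has at least $k$ ones, so the constant vector gives the first bound.

Consider an all-ones submatrix. Let $P$ and $Q$ be the diameters of the sets of values of $a_1$ and $y_1$ that occur in it. An alternating sum of four values of $L_a(y)$ gives $PQ\le4k$. The submatrix has at most $3(P+1)$ rows and at most $3(Q+1)$ columns, and $P,Q<k$. Thus it has at most $54k$ entries, and \eqref{eq:matrix} gives the second bound.

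It remains to realize $A^0$ by balls. Put $w_0:=1+1/(2k)$ and consider the strips $\{L_a^2<w_0^2\}\subset\R^2$. At grid points $L_a\in k^{-1}\mathbb Z$. Hence $A^0$ is the incidence matrix of the strips and the grid points, and no grid point lies on the boundary of a strip. The numbers $a_2+\sqrt2a_1/k$ are distinct. Number the strips so that these values $h_i$ increase, and let
\[
x_i:=(\sqrt2,h_i-w_0+\epsilon_0)
\]
with $\epsilon_0>0$ small. Then $x_i$ lies in strip $i$ and outside the closure of strip $l$ for $l>i$.

For $y\in\R^2$, let $\hat y:=(1,y_1,y_2)^{\mathsf T}$ and $\Psi(y):=\hat y\hat y^{\mathsf T}/|\hat y|^2$. This is an injection into
\[
\Sigma:=\{H\in\R^{3\times3}:H=H^{\mathsf T},\ \operatorname{tr}H=1,\ \operatorname{tr}H^2=1\},
\]
which is a round sphere in a five-dimensional affine space. For a symmetric matrix $H_a$ we have
\[
L_a(y)^2-w_0^2=|\hat y|^2\operatorname{tr}(H_a\Psi(y)).
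\]
Choose a new point $y_*$ outside all the closed strips, and project $\Sigma$ stereographically from $\Psi(y_*)$ onto $\R^4$. Each cap $\{\operatorname{tr}(H_aH)<0\}$ becomes an open ball, and the points with $\operatorname{tr}(H_aH)>0$ are mapped outside its closure. The images of the grid points and of the $x_i$ have the required properties. For $n>4$, use the same points, centres and radii in $\R^4\subset\R^n$.
\end{proof}

\subsection{Construction of the exponents}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (i) the matrices $A_k$ are given. For (ii) take $A_k:=N^{-1/s}(A^0+N^{-2})$ from \eqref{eq:hadamard}. In these two cases we use Lemma \ref{lem:modelI} and put $\lambda_i=1$. For (iii) take $A_k:=k^{-1/s}(A^0+\eta)$ from Lemma \ref{lem:radon}, with $\eta=(2k^2)^{-2}$. Here we use Lemma \ref{lem:modelM} and multiply its numbers $\lambda_i$ by $k^{1/s}$. In (ii) and (iii) we have $\sup_k[A_k]<\infty$. We omit the index $k$ from the model data.

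Decrease $\tau$ so that $1/2-1/s<\alpha_0-\tau$ and $\alpha_0+\tau<1$. In (i) and (ii), let $K$ be the kernel of $I^{\alpha(\cdot)}$. In (iii), let $K(x,y):=\sup_{B\ni x,y}\psi(B)^{-1}$, so that $\mathsf C\le[K]$.

\emph{The exponents.} Fix disjoint balls $D_k=B(z_k,d_k)\subset\Omega$. For each $k$ we take $\delta=\delta_k$ small enough for the finitely many requirements below. Put $S_kx:=z_k+\delta x$ and $L:=n\log(1/\delta)$. Define
\[
\alpha:=\alpha_0-L^{-1}\,b\circ S_k^{-1}\ \text{ on }D_k,\qquad\alpha:=\alpha_0\ \text{ outside }\bigcup_kD_k.
\]
We require $\|b\|_\infty/L\le\tau/k$. We also require that $S_k$ map $\operatorname{supp}b$ and the balls $X_i,Y_j$ into $\frac12D_k$. The same should hold for the balls $B(x,|x-y|)$ of Lemma \ref{lem:modelI}, or the balls $B_i^*$ of Lemma \ref{lem:modelM}. Then $\alpha(\cdot)$ is continuous and $|\alpha(\cdot)-\alpha_0|\le\tau$.

If $S_kB\subset D_k$, then
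\begin{equation}\label{eq:scale}
\psi(S_kB)^{-1}=\delta^{n(\alpha_0-1)}\lambda_b(B)\,|B|^{-\av{b}_B/L}.
\end{equation}
Balls whose closure meets some $X_i$ and some $Y_j$ have radii bounded below. Since $|\av{b}_B|\le\|b\|_1/|B|$, the last factor in \eqref{eq:scale} lies in $[1/2,2]$ for all of them when $\delta$ is small.

Let $\nu:=\delta^{n(1-\alpha_0)s/2}$. As $\alpha_0<1-2/s$, we have $\nu=o(\delta^n)$. We can therefore choose
\[
E_{k,j}\subset S_kY_j,\quad|E_{k,j}|=\nu,\qquad F_{k,i}\subset S_kX_i,\quad|F_{k,i}|=\lambda_i^{-s}\nu.
\]
Let $E_k,F_k$ be the unions over $j$ and $i$, and let $E,F$ be the unions over $k$. We require $d_k^{-n}|F_k|^{1/s}\le2^{-k}$, so that $W:=\sum_kd_k^{-n}1_{F_k}\in L^s$. Finally, put
\[
p:=s'\text{ on }E,\quad p:=2\text{ on }\Omega\setminus E,\qquad q:=s\text{ on }F,\quad q:=2\text{ on }\Omega\setminus F.
\]

\emph{The kernel.} On $\Omega\times\Omega$ we have $K(x,y)\lesssim|x-y|^{n(\alpha_--1)}$, with $\alpha_->1/2-1/s$. By Young's inequality, $T_K$ maps $L^{s'}\to L^2$, $L^2\to L^2$ and $L^2\to L^s$ on $\Omega$. Thus the part of $K$ outside $F\times E$ defines a bounded operator. Also
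\begin{equation}\label{eq:off}
K(x,y)\lesssim W(x)\qquad\text{on }F_k\times(E\setminus E_k),
\end{equation}
so these parts together define a bounded operator as well.

On $F_{k,i}\times E_{k,j}$ put
\[
K_k:=\delta^{n(\alpha_0-1)}\lambda_i(A_k)_{ij}=\frac{(A_k)_{ij}}{|F_{k,i}|^{1/s}|E_{k,j}|^{1/s}}.
\]
In (i) and (ii), Lemma \ref{lem:modelI} and \eqref{eq:scale} give $K\sim K_k$ on $F_k\times E_k$. In (iii) we have $K\lesssim K_k$ there. Indeed, Lemma \ref{lem:modelM} and \eqref{eq:scale} handle the balls inside $D_k$. The other balls contribute $\lesssim d_k^{-n}$, and $d_k^{-n}\le K_k$ for small $\delta$.

\emph{Operator norms.} By H\"older's inequality on each $E_{k,j}$, with equality for constants, $\|T_{K_k}\|_{L^{s'}(E_k)\to L^s(F_k)}=\|A_k\|$. Since $s'\le s$, the direct sum of these operators has norm $\sup_k\|A_k\|$. This proves (i), and unboundedness in (ii) follows from \eqref{eq:hadamard}. In (iii), the same computation with the balls $S_kB_i^*$ gives
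\[
\|M^{\alpha(\cdot)}\|_{L^{p(\cdot)}\to L^{q(\cdot)}}\gtrsim k^{-1/s}\|A^0\|\gtrsim k^{3/s-1},
\]
which tends to infinity because $s<3$.

\emph{Rank-one minorants.} It remains to show that $[K]<\infty$ in (ii) and (iii). Let $U\otimes V\le K$. By \eqref{eq:nec} and the boundedness outside $F\times E$, we may assume that $U$ and $V$ are supported in $F$ and $E$. After truncating and rescaling, we may assume that $\|V\|_s=1$.

For every $k$, with at most one exception, $\|V1_{E\setminus E_k}\|_s^s\ge1/2$. Then \eqref{eq:off} gives $U\lesssim W$ on $F_k$. For an exceptional $k$, we take $L^s$ norms over $F_{k,i}\times E_{k,j}$ in $U\otimes V\lesssim K_k$ and obtain
\[
\|U1_{F_{k,i}}\|_s\|V1_{E_{k,j}}\|_s\lesssim(A_k)_{ij}.
\]
Since $\|V1_{E_k}\|_s^s>1/2$, it follows that $\|U1_{F_k}\|_s\lesssim[A_k]$. Altogether $\|U\|_s\lesssim\|W\|_s+\sup_k[A_k]<\infty$.
\end{proof}

\appendix
\section{The role of admissibility}\label{app}
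In both examples $\alpha$ is constant, so the operators \eqref{eq:pw} and \eqref{eq:av} coincide. Suppose that $1<p_0\le q_0<\infty$, $1/p_0-1/q_0=\alpha$, and
\begin{equation}\label{eq:app}
\|1_{B(c,r)}\|_{p'(\cdot)}\le Cr^{n/p_0'},\qquad\|1_{B(c,r)}\|_{q(\cdot)}\le Cr^{n/q_0}
\end{equation}
for all balls. For constant order we have
\[
\mathsf B\le\sup_{c,r}\|1_{B(c,r)}\|_{q(\cdot)}\bigl\|1_{\R^n\setminus B(c,r)}|\cdot-c|^{n(\alpha-1)}\bigr\|_{p'(\cdot)}.
\]
Summing \eqref{eq:app} over dyadic annuli therefore gives $\mathsf A+\mathsf B<\infty$.

\emph{The lower bound on the order.} On the unit ball, take $\alpha=0$ and $p(\cdot)=q(\cdot)=2$. Then \eqref{eq:app} holds, but the kernel of the potential is not locally integrable.

\emph{The gap at infinity.} On $\R^n$, take $\alpha>0$ and $p_0<q_1<p_1<q_0$. Let $(p,q)=(p_1,q_1)$ on $S:=\bigcup_{k\ge1}B(4^ke_1,1)$, and $(p,q)=(p_0,q_0)$ elsewhere. Since $|S\cap B(c,r)|\lesssim\min\{r^n,\log(2+r)\}$, the bounds \eqref{eq:app} hold. Testing on the indicator of $N$ of the unit balls shows that both operator norms are $\gtrsim N^{1/q_1-1/p_1}$ for every $N$. Hence both operators are unbounded.

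\end{document}
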